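\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vi}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newenvironment{proof*}{\noindent{\bf Proof.}}{\qed\medskip}
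\newenvironment{vproof}[1]{\noindent{\bf Proof #1}}{\qed\medskip}

\title{Finite time extinction for the Schr\"odinger equation with a saturated damping: rough data and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the equation $\vi u_t+\Delta u+V(x)u+\vi\mu u/|u|=f$ when the $L^\infty$-norm of $f$ is smaller than $\mu$ from some time on. On unbounded domains, B\'egout and D\'{\i}az proved that strong solutions vanish in finite time if $N=1.$ On domains of finite measure, this is known for $H^2$-solutions if $N\le3.$ We prove that in $\R^N,$ every solution with an $L^2$ initial datum vanishes in finite time if $N\le7,$ with a bound on the extinction time whose exponents are optimal, and that every strong solution does so if $N\le14.$ We also show that the Kakeya maximal conjecture implies the $L^2$ result in every dimension. On an arbitrary open set, we obtain the extinction of strong solutions for $N\le3,$ exponential decay for $N=4,$ and the optimal power decay for $N\ge5,$ where extinction can fail. The results in $\R^N$ rest on a cubic estimate for the wave packet coefficients of the solution, combined with decoupling and bilinear restriction estimates.
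\end{abstract}

\tableofcontents

\section{Introduction}
\label{introduction}

This paper is about the extinction in finite time of the solutions to
\begin{equation}
\label{nls}
\left\{
\begin{aligned}
&\vi\frac{\partial u}{\partial t}+\Delta u+V(x)u+\vi\mu\frac{u}{|u|}=f(t,x),&&\text{in }(0,\infty)\times\Omega,\\
&u=0,&&\text{on }(0,\infty)\times\partial\Omega,\\
&u(0)=u_0,&&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subseteq\R^N$ is open, $\mu>0$ and $V$ is real-valued. The nonlinear term is a friction of constant intensity, and may be viewed as a bang-bang feedback. One expects it to bring the solution to rest as soon as it dominates the source $f.$

Carles and Gallo~\cite{CG} proved such a result on compact manifolds, for $H^1$ data if $N=1$ and for $H^2$ data if $N\le3.$ Carles and Ozawa~\cite{CO} considered the whole space with a harmonic confinement, for $N\le2.$ The sublinear damping $|u|^{m-1}u,$ $0<m<1,$ was treated in $\R^N,$ $N\le3,$ by B\'egout~\cite{B20}. For problem \eqref{nls}, B\'egout and D\'{\i}az obtained the extinction of $H^2$-solutions when $|\Omega|<\infty$ and $N\le3$ (\cite{BD22}). In \cite{BD24}, which is our starting point, they built weak and strong solutions on any open set. Their stabilization theorem (\cite[Theorem~3.2]{BD24}) says that strong solutions vanish in finite time if $N=1,$ decay exponentially if $N=2,$ and are $O(t^{-2/(N-2)})$ in $L^2$ if $N\ge3.$ More recently, they obtained extinction for $L^2$ data in any dimension for the complex Ginzburg--Landau equation (\cite{BD26}). That proof uses the parabolic dissipation, and its bound blows up in the Schr\"odinger limit.

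To our knowledge, no extinction theorem for \eqref{nls} was available for $N\ge4,$ nor for general $L^2$ data in any dimension. The table compares the earlier results on \eqref{nls} with ours.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\Omega$ & Solutions & Finite time extinction & Ref.\\
\hline
$|\Omega|<\infty$ & $H^2$ & $N\le3$ & \cite{BD22}\\
arbitrary & strong & $N=1$ & \cite{BD24}\\
\hline
arbitrary & strong & $N\le3;$ can fail if $N\ge5$ & Theorems~\ref{thmstrong}, \ref{thmno}\\
$\R^N$ & strong & $N\le14$ & Theorem~\ref{thmstrong}\\
$\R^N$ & $L^2$ & $N\le7$ & Theorem~\ref{thmweak}\\
$\R^N$ & $L^2$ & any $N,$ conditionally & Theorem~\ref{thmcond}\\
\hline
\end{tabular}
\end{center}

The last line assumes the Kakeya maximal conjecture in $\R^{N+1},$ in its Nikodym form. All the other results are unconditional. The potentials are those of \cite{BD24}.

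Let us describe the difficulty. The mass $\|u\|_{L^2}^2$ is dissipated at a rate comparable to $\|u\|_{L^1},$ so that a solution survives only if it stays concentrated on sets of small measure. The papers on the Schr\"odinger equation quoted above exclude this at each fixed time, by a Gagliardo--Nirenberg inequality. This needs more than $N/2$ derivatives, while the theory of monotone operators provides two. We use dispersion instead, and prove a space-time bound in $L^p$ for some $p>2.$ Strichartz estimates do not give such a bound, because the damping term is only known to be bounded, and $e^{\vi t\Delta}$ does not act on $L^\infty.$

The main new ingredient is the following observation. Expand $u$ in wave packets which travel with the free flow, and let $(c_k)_{k\in\Z^N}$ be the coefficients of the packets passing through a given point. The $c_k$ are local Fourier coefficients of $u,$ so that $\sup_k|c_k|$ is controlled by a local $L^1$-norm of $u.$ If $V=0,$ their time derivatives are local Fourier coefficients of a bounded function, so that $\sum_k|\partial_tc_k|^2$ is bounded. Thus \emph{the dissipation controls the integral of $\sum_k|c_k||\partial_tc_k|^2,$ and hence the $\ell^3$-norm of the increments of the coefficients} (Lemma~\ref{lemcubic}). We then write $u$ as a sum of piecewise free waves, one for each dyadic time step $\tau,$ and we apply to each of them a Strichartz estimate which improves when the coefficients are small. The gain is $\tau^2$ and the loss is $\tau^{-N/4-\eps},$ whence the condition $N\le7.$

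The other tools are borrowed. The improved Strichartz estimate comes from the decoupling theorem of Bourgain and Demeter~\cite{BoDe} and the bilinear theorem of Tao~\cite{Tao03}. Lemma~\ref{lemdec} is a form of the refined decoupling of Guth, Iosevich, Ou and Wang~\cite[Theorem~4.2]{GIOW}; see \cite{CIW} for other weighted forms. The idea of combining refined decoupling with an estimate on the overlap of tubes is used in restriction theory by Wang and Wu~\cite{WW}. Related inequalities may be found in Wang and Zhang~\cite{WZ} and Mandel~\cite{Man}. The approximation by piecewise free waves is in the spirit of Koch and Tataru~\cite{KT}.

The plan is the following. Section~\ref{exiuni} recalls the existence theory, and Section~\ref{finite} states the extinction results. Counterexamples are given in Section~\ref{secno}. Section~\ref{secharm} contains the estimates on free waves, from which the $L^p$ bound is derived in Section~\ref{secgain}. The theorems of Section~\ref{finite} are proved in Section~\ref{proofext}.

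We close with some notation. We write $\|\,.\,\|_r$ for the $L^r$-norm in the space variable, $r'$ for the conjugate exponent of $r,$ and $t_+=\max\{t,0\}.$ We set $\Sigma=(0,1)\times\R^N,$ $S(t)=e^{\vi t\Delta}$ and $\omega(x)=(1+|x|)^{-N-1}.$ For $\tau>0,$ the dilation $D_\tau g=\tau^{N/4}g(\sqrt\tau\,.\,)$ is unitary on $L^2(\R^N)$ and satisfies $S(t)D_\tau=D_\tau S(\tau t).$ The spectrum of a function is the support of its Fourier transform. The letters $C$ and $c$ stand for positive constants whose values may vary, and $C_\eps$ may depend in addition on $\eps.$

\section{Weak and strong solutions}
\label{exiuni}

Everything in this section is taken from \cite{BD24}.

\begin{assum}
\label{ass}
The set $\Omega\subseteq\R^N$ is open and nonempty, $\mu>0,$ and $V\in L^\infty(\Omega;\R)+L^{p_V}(\Omega;\R),$ where $p_V=2$ if $N=1,$ $2<p_V<\infty$ if $N=2,$ and $p_V=N$ if $N\ge3.$ Moreover, $u_0\in L^2(\Omega)$ and $f\in L^1_\loc([0,\infty);L^2(\Omega)).$
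\end{assum}

\begin{defi}
Let $X=H^1_0(\Omega)\cap L^1(\Omega).$ A \textit{strong solution} is a function $u\in L^1_\loc([0,\infty);X)\cap W^{1,\infty}_\loc([0,\infty);X^\star)$ with $u(0)=u_0$ and
\begin{equation}
\label{eqU}
\vi u_t+\Delta u+Vu+\vi\mu U=f\quad\text{in }\Dr'((0,\infty)\times\Omega),
\end{equation}
for some measurable $U$ such that $|U|\le1,$ and $U=u/|u|$ where $u\neq0.$ A \textit{weak solution} is a function $u$ with $u(0)=u_0$ for which there are strong solutions $(u_n,U_n,f_n)$ such that, for each $T>0,$ $u_n\to u$ in $C([0,T];L^2),$ $f_n\to f$ in $L^1(0,T;L^2),$ and $(U_n)$ converges weakly$\star$ in $L^\infty((0,T)\times\Omega).$
\end{defi}

The strong solutions of \cite{BD24} are obtained under the condition
\begin{equation}
\label{reg}
\begin{gathered}
f\in W^{1,1}(0,\infty;L^2(\Omega)),\qquad u_0\in H^2_\loc(\Omega)\cap X,\\
\Delta u_0+\vi\mu\frac{u_0}{|u_0|}\in L^2(\{u_0\neq0\}).
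\end{gathered}
\end{equation}
All our statements on the large time behavior of strong solutions refer to these.

\begin{thm}[{\cite[Propositions~2.4, 2.6, Theorems~2.7, 2.9]{BD24}}]
\label{thmBD}
Under Assumption~$\ref{ass},$ problem \eqref{nls} has exactly one weak solution $u.$ It belongs to $C([0,\infty);L^2)\cap L^1_\loc([0,\infty);L^1),$ it satisfies \eqref{eqU} with $|U|\le1,$ and for $t\ge s\ge0,$
\begin{equation}
\label{mass0}
\|u(t)\|_2^2+2\mu\int_s^t\|u\|_1\le\|u(s)\|_2^2+2\,\Im\int_s^t\!\!\int_\Omega f\ovl u.
\end{equation}
If $\wt u$ is a weak solution with source $\wt f$ then
\begin{equation}
\label{contr}
\|u(t)-\wt u(t)\|_2\le\|u(s)-\wt u(s)\|_2+\int_s^t\|f-\wt f\|_2.
\end{equation}
If \eqref{reg} holds then $u$ is a strong solution, it is weakly continuous with values in $H^1_0(\Omega),$ and $u\in L^\infty(0,\infty;X)\cap W^{1,\infty}(0,\infty;L^2).$
\end{thm}

\section{Finite time extinction and large time behavior}
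\label{finite}

Our hypothesis on the source is that of \cite{BD22,BD24}: for some $T_0\ge0,$
\begin{equation}
\label{f}
\delta:=\mu-\|f\|_{L^\infty((T_0,\infty)\times\Omega)}>0.
\end{equation}

\subsection*{Extinction of the weak solutions}

\begin{thm}[\textbf{Extinction for $L^2$ data}]
\label{thmweak}
Suppose that Assumption~$\ref{ass}$ holds with $\Omega=\R^N$ and $N\le7,$ and let $u$ be the weak solution to \eqref{nls}. There are positive constants $C$ and $\eps_\star,$ depending only on $N$ and $V,$ with the following properties.
\begin{enumerate}
\item
If $f$ satisfies \eqref{f} then $u(t)=0$ for all $t\ge T_\star,$ where
\begin{equation}
\label{T*}
T_\star\le T_0+C\,\frac\mu\delta\left[\left(\frac{\|u(T_0)\|_2}\mu\right)^{\frac4{N+4}}+\frac{\|u(T_0)\|_2}\mu\right].
\end{equation}
If $V=0$ then the second term in the bracket may be omitted.
\item
Let $0<T_0\le1$ $($any $T_0>0$ if $V=0).$ Instead of \eqref{f}, assume that
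\begin{equation}
\label{small}
\|u_0\|_2\le\eps_\star\mu\,T_0^{1+\frac N4}\quad\text{and}\quad\|f(t)\|_2\le\eps_\star\mu\,(T_0-t)_+^{\frac N4},
\end{equation}
for almost every $t>0.$ Then $u(t)=0$ for all $t\ge T_0.$
\end{enumerate}
\end{thm}

For $0<\rho<1$ and $h\in L^1_\loc(\R^{N+1}),$ let $\mathcal N_\rho h(Y)$ be the supremum of the averages of $|h|$ over the cylinders of length $1$ and radius $\rho$ centered at $Y.$ The Nikodym maximal conjecture in $\R^{N+1}$ asserts that
\begin{equation}
\label{Nik}
\forall\eps>0,\quad\|\mathcal N_\rho h\|_{L^{N+1}(\R^{N+1})}\le C_\eps\rho^{-\eps}\|h\|_{L^{N+1}(\R^{N+1})}.
\end{equation}
It is equivalent to the Kakeya maximal conjecture, and it follows from the local smoothing conjecture for the wave equation (see Tao~\cite{Tao99}).

\begin{thm}[\textbf{A conditional result in any dimension}]
\label{thmcond}
Let $N\ge8.$ If \eqref{Nik} holds then the conclusions of Theorem~$\ref{thmweak}$ are valid in $\R^N.$
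\end{thm}

\begin{rmk}
\label{rmkweak}
We make three comments on these statements.
\begin{enumerate}
\item
Both exponents in \eqref{T*} are optimal. If $V=f=0,$ replacing $u$ by the solution $\ell^2u(t/\ell^2,x/\ell)$ multiplies the extinction time by $\ell^2$ and $\|u_0\|_2$ by $\ell^{(N+4)/2}.$ If $-\Delta-V$ has an eigenfunction $e\in H^1\cap L^1,$ Lemma~\ref{lemeig} below shows that the extinction time of the multiples of $e$ grows at least linearly with their norm.
\item
The exponents $\frac4{N+4}$ and $\frac N4$ are those found in \cite[Theorem~2.7]{BD26} for the Ginzburg--Landau equation. For \eqref{nls}, extinction at a prescribed time is obtained in \cite{BD24} for $N=1,$ under \eqref{reg} and with $(T_0-t)_+$ in place of $(T_0-t)_+^{1/4}.$
\item
Kulkarni~\cite[Section~1.1]{Kul} reports a recent manuscript which would settle the Kakeya conjecture in all dimensions by way of the local smoothing conjecture. A proof of the latter makes Theorem~\ref{thmcond} unconditional for every $N.$ We have not examined that manuscript, and so we keep \eqref{Nik} as a hypothesis.
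\end{enumerate}
\end{rmk}

\subsection*{Extinction and decay of the strong solutions}

The hypotheses of the next theorem are exactly those of \cite[Theorem~3.2, part~1]{BD24}.

\begin{thm}[\textbf{Extinction and decay rates}]
\label{thmstrong}
Suppose that Assumption~$\ref{ass},$ \eqref{reg} and \eqref{f} hold. Let $u$ be the strong solution to \eqref{nls} and let $m_0=\|u(T_0)\|_2.$
\begin{enumerate}
\item
Whatever $\Omega$ is, there is $c>0,$ depending on the data, such that for all $t\ge T_0,$
\begin{equation*}
\|u(t)\|_2\le
\begin{cases}
\Big(m_0^{\frac{4-N}4}-c(t-T_0)\Big)_+^{\frac4{4-N}},&\text{if }N\le3,\\[4pt]
m_0\,e^{-c(t-T_0)},&\text{if }N=4,\\[2pt]
m_0\Big(1+c\,m_0^{\frac{N-4}4}(t-T_0)\Big)^{-\frac4{N-4}},&\text{if }N\ge5.
\end{cases}
\end{equation*}
\item
If $\Omega=\R^N$ and $N\le14$ then $u$ vanishes identically after a finite time.
\end{enumerate}
\end{thm}

\begin{rmk}
Part~1 is elementary: it follows the energy method of \cite{CG,BD22}, and uses an inequality which already appears in the proof of \cite[Theorem~2.9]{BD24}. The next section shows that its exponent for $N\ge5$ is the best possible. We do not know whether extinction holds on every open set when $N=4.$
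\end{rmk}

\section{On the failure of extinction}
\label{secno}

The results in $\R^N$ do not extend to general open sets, even smooth and bounded ones.

\begin{thm}[\textbf{Solutions which never vanish}]
\label{thmno}
Let $V=f=0$ and $\mu>0.$
\begin{enumerate}
\item
For any $N\ge1,$ there are a bounded open set $\Omega$ and a weak solution which never vanishes. If $N\ge5$ then $u_0$ may be chosen such that \eqref{reg} holds and $\limsup_{t\to\infty}t^\theta\|u(t)\|_2=\infty,$ for every $\theta>\frac4{N-4}.$
\item
If $\Omega$ is the unit ball and $N\ge3,$ some weak solution never vanishes. If $N\ge11$ then $u_0$ may be chosen such that \eqref{reg} holds.
\end{enumerate}
\end{thm}

\begin{lem}
\label{lemeig}
Suppose that Assumption~$\ref{ass}$ holds with $f=0.$ Let $e\in X$ satisfy $-\Delta e-Ve=\nu e,$ with $\nu\in\R$ and $\|e\|_2=1.$ Then for all $t\ge0,$
\[
\|u(t)\|_2\ge\left|\int_\Omega u_0\ovl e\right|-\mu t\|e\|_1.
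\]
\end{lem}

\begin{proof*}
Let $(u_n,U_n,f_n)$ be strong solutions which approximate $u,$ and let $y_n=\int u_n\ovl e.$ Since $\Dr(\Omega)$ is dense in $X,$ we may test \eqref{eqU} with $e.$ This gives $|y_n'+\vi\nu y_n|\le\mu\|e\|_1+\|f_n\|_2.$ We integrate $(e^{\vi\nu t}y_n)'$ and let $n\to\infty.$
\end{proof*}

\begin{vproof}{of Theorem~\ref{thmno}.}
Let $\Omega$ be bounded, let $(e_j)_{j\ge1}$ be orthonormal Dirichlet eigenfunctions with eigenvalues $\nu_j,$ and let $u_0=\sum c_je_j,$ where $c_j>0$ and $\sum c_j^2<\infty.$ If $\sum\nu_j^2c_j^2<\infty$ then $u_0\in H^1_0$ and $\Delta u_0\in L^2,$ so that \eqref{reg} holds. By Lemma~\ref{lemeig},
\[
\|u(t_j)\|_2\ge\frac{c_j}2,\quad\text{where }t_j=\frac{c_j}{2\mu\|e_j\|_1}.
\]
The mass being nonincreasing, $u$ never vanishes if $t_j\to\infty.$

For part~1, let $r_j=4^{-j},$ let $\Omega$ be the union of the disjoint balls of center $(2r_j,0,\ldots,0)$ and radius $r_j,$ and let $e_j$ be the first eigenfunction of the $j$-th ball. Then $\nu_j=Cr_j^{-2}$ and $\|e_j\|_1=Cr_j^{N/2}.$ The choice $c_j=1/j$ proves the first claim. If $N\ge5,$ we take $c_j=r_j^2/j.$ Then \eqref{reg} holds, $t_j\to\infty,$ and $t_j^\theta c_j=Cj^{-1-\theta}r_j^{2-\theta(N-4)/2}\to\infty.$

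For part~2, consider the spherical harmonic $Y_n(x)=(x_1+\vi x_2)^n,$ $|x|=1,$ with $n=2^j.$ Let $e_j$ be the lowest normalized eigenfunction of the form $R(|x|)Y_n(x/|x|).$ A fixed radial profile supported in $(\frac12,1),$ used in the Rayleigh quotient, gives $\nu_j\le Cn^2.$ For $s\in\{1,2\},$ the integral of $|Y_n|^s$ over the sphere is a constant multiple of the Beta function $\mathrm B(\frac{sn}2+1,\frac{N-2}2),$ and so it is comparable to $n^{-(N-2)/2}.$ By the Cauchy--Schwarz inequality in the radial variable, $\|e_j\|_1\le Cn^{-(N-2)/4}.$ It remains to take $c_j=1/j$ if $N\ge3,$ and $c_j=1/(jn^2)$ if $N\ge11.$
\end{vproof}

\section{Some results of Harmonic Analysis}
\label{secharm}

In this section, $C$ depends only on $N.$ We fix for the rest of the paper the exponents
\begin{gather*}
q=2+\frac4N,\qquad\alpha=\frac2{N(2N+5)},\qquad p=2+2\alpha,\\
\beta=\frac1{2N},\qquad b=1+\beta,\qquad a=\frac{4N+2}{4N+1}.
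\end{gather*}
They satisfy $2<p<q,$ $2\alpha<1,$ $b'=b/\beta=2N+1,$ $a'=2b'$ and $2<2a<2b\le3.$

We shall use the following two theorems. In the first one the caps have bounded overlap; one reduces to disjoint caps by splitting the family into boundedly many subfamilies.

\begin{thm}[\textbf{Decoupling}, {\cite[Theorem~1.1]{BoDe}}]
\label{thmdec}
Let $K\ge2$ be an integer. For each $\xi_0\in K^{-1}\Z^N\cap[0,1)^N,$ let $g_{\xi_0}\in L^q(\R^{1+N})$ have its spectrum in
\[
\big\{(\sigma,\xi);\ |\xi-\xi_0|_\infty\le2K^{-1},\ \big|\sigma+|\xi|^2\big|\le5NK^{-2}\big\}.
\]
Then for any $\eps>0,$ $\big\|\sum g_{\xi_0}\big\|_{L^q}^q\le C_\eps K^\eps\big(\sum\|g_{\xi_0}\|_{L^q}^2\big)^{q/2}.$
\end{thm}

\begin{thm}[\textbf{Bilinear restriction}, {\cite[Theorem~1.1]{Tao03}}]
\label{thmbil}
Let $E_1,E_2\subset\R^N$ be disjoint compact cubes and let $r>\frac{N+3}{N+1}.$ If $g_j\in L^2(\R^N)$ has its spectrum in $E_j,$ $j=1,2,$ then
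\[
\|S(t)g_1\,S(t)g_2\|_{L^r(\R^{1+N})}\le C(E_1,E_2,r)\|g_1\|_2\|g_2\|_2.
\]
\end{thm}

A \textit{block} of side $\ell\in\{1,2,4,\ldots\}$ and index $j\in\Z^N$ is the set $Q=\ell j+\{0,\ldots,\ell-1\}^N.$ Two blocks of the same side are \textit{adjacent} if their indices satisfy $|j-j'|_\infty\le1.$ To a family $A=(A_k)_{k\in\Z^N}\subset L^2(\R^N),$ we associate the densities
\[
W_k[A](t,x)=(|A_k|^2*\omega)(x-2tk),\quad W_Q[A]=\sum_{k\in Q}W_k[A],\quad W[A]=\sum_{k\in\Z^N}W_k[A].
\]
They vary slowly, since for any $g\ge0,$
\begin{equation}
\label{slow}
(g*\omega)(x)\le(1+|x-y|)^{N+1}(g*\omega)(y).
\end{equation}

In the next two statements, $(\phi_k)_{k\in\Z^N}$ is a family such that
\begin{equation}
\label{phik}
\supp\widehat{\phi_k}\subset k+[-1,1]^N\quad\text{and}\quad\sum_k\|\phi_k\|_2^2\le4.
\end{equation}
We set $v_k(t)=S(t)\phi_k,$ $v_Q=\sum_{k\in Q}v_k,$ $v=\sum_kv_k$ and $M_Q=\sum_{k\in Q}\|\phi_k\|_2^2,$ and we write $W_Q$ and $W$ for the densities of $(\phi_k).$ Blocks with $M_Q=0$ are left out of all sums. For the other ones, $W_Q>0$ everywhere.

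\begin{lem}
\label{lemdec}
For any $\eps>0$ and any block $Q$ of side $\ell,$
\[
\int_\Sigma|v_Q|^q\,W_Q^{-\frac2N}\le C_\eps\ell^\eps M_Q.
\]
\end{lem}

\begin{proof*}
Since $\frac q2-1=\frac2N,$ H\"older's inequality gives, for $x_j\ge0$ and $w_j>0,$
\begin{equation}
\label{conv}
\Big(\sum x_j\Big)^{\frac q2}\Big(\sum w_j\Big)^{-\frac2N}\le\sum x_j^{\frac q2}w_j^{-\frac2N}.
\end{equation}
Fix $\chi\in\Sr(\R)$ with spectrum in $[-1,1]$ and $|\chi|\ge1$ on $[0,1].$ Let $g_Q=\chi(t)v_Q$ and
\[
J(Q)=\int_{\R^{1+N}}|g_Q|^q\,W_Q^{-\frac2N}.
\]
It suffices to bound $J(Q).$ Let $K\ge2$ be a power of $2,$ to be chosen later.

\noindent\textbf{Step 1: small blocks.}
Let $G\in\Sr(\R^N)$ be such that $\widehat G\in\Dr(\R^N)$ equals $1$ on $[-1,1]^N.$ Integrations by parts give $|S(t)G|\le C(1+|t|)^{N+1}\omega.$ By Galilean invariance, $|v_k(t,x)|\le C(|S(t)G|*|\phi_k|)(x-2tk),$ and so $|v_k|^2\le C(1+|t|)^{2N+2}W_k.$ Since $\int W_k(t,x)\d x=C\|\phi_k\|_2^2,$ we get $J(\{k\})\le C\|\phi_k\|_2^2.$ If $\ell<K^2$ then $|g_Q|^2\le K^{2N}\sum_{k\in Q}|\chi v_k|^2,$ and \eqref{conv} yields
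\begin{equation}
\label{base}
J(Q)\le CK^{Nq}M_Q.
\end{equation}

\noindent\textbf{Step 2: large blocks.}
Let $\ell\ge K^2,$ and let $Q'$ run over the blocks of side $\ell/K$ contained in $Q.$ We claim that, with $C_\eps$ independent of $K,$
\begin{equation}
\label{step}
J(Q)\le C_\eps K^{\frac\eps2}\sum_{Q'}J(Q').
\end{equation}
Write $Q=k_0+\{0,\ldots,\ell-1\}^N.$ We multiply all the $g_{Q'}$ by $e^{-\vi(k_0\cdot x-|k_0|^2t)},$ and we use the variable $Y=(t',x')$ defined by $t=\ell^{-2}t'$ and $x=\ell^{-1}x'+2tk_0.$ We keep the same names for the functions; the Jacobian is the same on both sides of \eqref{step}. Now $g_{Q'}$ has its spectrum in
\[
\big\{|\xi-\xi_{Q'}|_\infty\le K^{-1},\ \big|\sigma+|\xi|^2\big|\le\ell^{-2}\big\},
\]
where the $\xi_{Q'}$ are distinct points of $K^{-1}\Z^N\cap[0,1)^N.$ Moreover, $x-2tk=\ell^{-1}x'-2\ell^{-2}t'(k-k_0).$ Since $|k-k_0|_\infty\le\ell$ for $k\in Q,$ and $\ell\ge K^2,$ \eqref{slow} shows that
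\begin{equation}
\label{slow2}
W_{Q'}(Y_1)\le C\big(1+K^{-2}|Y_1-Y_2|\big)^{N+1}W_{Q'}(Y_2),
\end{equation}
for all $Y_1,Y_2,$ and the same holds for $W_Q.$

Fix $\zeta\in\Sr(\R^{1+N})$ with spectrum in the unit ball and $|\zeta|\ge1$ on $[0,1]^{1+N}.$ For $Z\in K^2\Z^{1+N},$ let $\zeta_Z(Y)=\zeta(K^{-2}(Y-Z))$ and $B_Z=Z+[0,K^2)^{1+N}.$ Theorem~\ref{thmdec} applies to the functions $\zeta_Zg_{Q'}.$ Using successively \eqref{slow2}, this theorem and \eqref{conv}, we obtain
\begin{align*}
\int_{B_Z}|g_Q|^qW_Q^{-\frac2N}
&\le CW_Q(Z)^{-\frac2N}\|\zeta_Zg_Q\|_{L^q}^q\\
&\le C_\eps K^{\frac\eps2}W_Q(Z)^{-\frac2N}\Big(\sum_{Q'}\|\zeta_Zg_{Q'}\|_{L^q}^2\Big)^{\frac q2}\\
&\le C_\eps K^{\frac\eps2}\sum_{Q'}W_{Q'}(Z)^{-\frac2N}\|\zeta_Zg_{Q'}\|_{L^q}^q.
\end{align*}
By \eqref{slow2} and the decay of $\zeta,$ we have $\sum_Z|\zeta_Z(Y)|^qW_{Q'}(Z)^{-2/N}\le CW_{Q'}(Y)^{-2/N}.$ Summing over $Z$ gives \eqref{step}.

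\noindent\textbf{Step 3: iteration.}
We choose $K=K(N,\eps)$ so that the constant of \eqref{step} satisfies $C_\eps\le K^{\eps/2}.$ We apply \eqref{step} at most $\log\ell/\log K$ times, and then \eqref{base}.
\end{proof*}

The loss $\ell^\eps$ is not acceptable for $L^2$ data, whose spectrum is unbounded. The bilinear estimate allows us to replace it by a loss in a free parameter.

\begin{prop}[\textbf{Improved Strichartz estimate}]
\label{propstr}
For any $\eps>0$ and $\kappa\in(0,1],$
\[
\int_\Sigma|v|^p\le C_\eps\kappa^{-\eps}\left(\kappa+\int_\Sigma W^b\right)^{\frac\alpha\beta}.
\]
\end{prop}

\begin{proof*}
By Fatou's Lemma, we may assume that only finitely many $\phi_k$ are nonzero. We use a Whitney decomposition, as in \cite{TVV}. For two blocks of side $\ell,$ write $Q\sim Q'$ if they are not adjacent, while the blocks of side $2\ell$ which contain them are. Their indices then satisfy $2\le|j-j'|_\infty\le3.$ Let $\Lambda\ge4$ be a power of $2.$ A pair $(k,k')$ belongs either to a product of adjacent blocks of side $\Lambda,$ or to exactly one product $Q\times Q'$ with $Q\sim Q'$ of side $\ell\ge\Lambda.$ Expanding $|v|^2,$ we get
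\[
|v|^2\le3^N\varrho+\sum_{\ell\ge\Lambda}R_\ell,\quad\text{where }\ \varrho=\sum_{\text{side }\Lambda}|v_Q|^2\ \text{ and }\ R_\ell=\sum_{\substack{Q\sim Q'\\\text{side }\ell}}|v_Qv_{Q'}|.
\]
We have $\|v_Q(t)\|_2^2\le CM_Q,$ and so $\|R_\ell\|_{L^1(\Sigma)}\le C.$ Let $r=1+\frac4{2N+1},$ so that $\frac{N+3}{N+1}<r<\frac{N+2}N.$ The spectrum of $v_Q(0)$ lies in $\ell(j+[-\frac14,1]^N).$ After a Galilean transformation and a dilation, the pairs $Q\sim Q'$ thus reduce to finitely many pairs of disjoint cubes, and Theorem~\ref{thmbil} gives
\[
\|R_\ell\|_{L^r(\Sigma)}\le C\ell^{N-\frac{N+2}r}\sum_{Q\sim Q'}(M_QM_{Q'})^{\frac12}\le C\ell^{N-\frac{N+2}r}.
\]
The exponent is negative and $1<1+\alpha<r.$ By interpolation and summation over $\ell,$ there is $\gamma=\gamma(N)>0$ such that
\begin{equation}
\label{far}
\int_\Sigma\Big(\sum_{\ell\ge\Lambda}R_\ell\Big)^{1+\alpha}\le C\Lambda^{-\gamma}.
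\end{equation}
Next, \eqref{conv} and Lemma~\ref{lemdec} give $\int_\Sigma\varrho^{q/2}W^{-2/N}\le C_\eps\Lambda^{\gamma\eps}.$ Let $\theta=\frac{2N+1}{2N+5}.$ One checks that $\frac q2\theta=1+\alpha,$ $\frac2N\theta=b(1-\theta)$ and $1-\theta=\frac\alpha\beta.$ By H\"older's inequality,
\begin{equation}
\label{near}
\int_\Sigma\varrho^{1+\alpha}\le\left(\int_\Sigma\varrho^{\frac q2}W^{-\frac2N}\right)^\theta\left(\int_\Sigma W^b\right)^{1-\theta}\le C_\eps\Lambda^{\gamma\eps}\left(\int_\Sigma W^b\right)^{\frac\alpha\beta}.
\end{equation}
We choose $\Lambda$ with $\Lambda^{-\gamma}$ comparable to $\kappa.$ The result follows from \eqref{far}, \eqref{near} and $\kappa\le\kappa^{\alpha/\beta}.$
\end{proof*}

It remains to estimate the densities. Inequality \eqref{kin} is a kinetic Strichartz estimate of Castella and Perthame~\cite{CP}, and we include its short proof.

\begin{lem}
\label{lemkin}
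For any family $A,$
\begin{equation}
\label{kin}
\|W[A]\|_{L^b(\Sigma)}\le C\Big(\sum_k\|A_k\|_{2a}^{2a}\Big)^{\frac1a}.
\end{equation}
If $\sum\|A_k\|_2^2\le4$ and $\sum\|A_k\|_3^3\le\eta$ then $\int_\Sigma W[A]^b\le C\eta^\beta.$ If, in addition, at most $n$ of the $A_k$ are nonzero then $\int_\Sigma W[A]^b\le C(n\eta^2)^\beta.$
\end{lem}

\begin{proof*}
Set $g(y,\xi)=(|A_k|^2*\omega)(y)$ for $\xi\in k+[0,1)^N.$ Then $\|g\|_{L^a(\R^{2N})}$ is bounded by the right-hand side of \eqref{kin}, and by \eqref{slow}, $W[A]\le C\int g(x-2t\xi,\xi)\d\xi$ on $\Sigma.$ For $h\ge0$ in $L^{b'}(\Sigma),$ let $\mathcal Xh(y,\xi)=\int_0^1h(t,y+2t\xi)\d t.$ Then $\int_\Sigma hW[A]\le C\|g\|_{L^a}\|\mathcal Xh\|_{L^{2b'}}.$ Minkowski's inequality and the change of variables $(y,\xi)\mapsto(y+2t\xi,y+2s\xi)$ give
\[
\|(\mathcal Xh)^2\|_{L^{b'}}\le\int_0^1\!\!\int_0^1|2(t-s)|^{-\frac N{b'}}\|h(t)\|_{b'}\|h(s)\|_{b'}\,\d s\,\d t\le C\|h\|_{L^{b'}(\Sigma)}^2,
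\]
because $N<b'$ and $2\le b'.$ Hence \eqref{kin}, by duality.

Under the additional assumptions, H\"older's inequality gives $\sum\|A_k\|_s^s\le4\eta^{s-2}$ for $2<s\le3.$ The second claim follows from \eqref{kin} with $s=2a,$ since $(2a-2)\frac ba=\frac{2b}{a'}=\beta.$ The third one follows with $s=2b,$ since $W[A]^b\le n^\beta\sum W_k[A]^b$ and $\int_\Sigma W_k[A]^b\le C\|A_k\|_{2b}^{2b}.$
\end{proof*}

The last lemma of this section is needed only for Theorem~\ref{thmcond}.

\begin{lem}
\label{lemnik}
Assume \eqref{Nik}. Let $\sum\|A_k\|_2^2\le4,$ and suppose that
\begin{equation}
\label{ek}
|A_k(y)|^2\le\int_0^1e_k(s,y+2sk)\d s,
\end{equation}
where $e_k\ge0$ and $\sum_ke_k\le E$ on $\Sigma,$ for a constant $E.$ Then for any $\eps>0$ and $\kappa\in(0,1],$ $\int_\Sigma W[A]^b\le C_\eps\kappa^{-\eps}E^\beta+C\kappa.$
\end{lem}

\begin{proof*}
We drop $A$ from the notation. Multiplying $e_k(s,x)$ by a function of $x-2sk$ with values in $[0,1],$ we may assume that \eqref{ek} is an equality. Then $\sum_k\int_\Sigma e_k\le4.$

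Let $Q$ run over the blocks of side $\Lambda,$ and define $R\ge0$ by $R^2=\sum_{|k-k'|_\infty>\Lambda}W_kW_{k'}.$ Then $W^2\le3^N\sum W_Q^2+R^2.$ Since $\omega*\omega\le C\omega,$ and the integrals of $\omega$ over lines are uniformly bounded, we have $\int_\Sigma W_kW_{k'}\le C|k-k'|^{-1}\|A_k\|_2^2\|A_{k'}\|_2^2$ for $k\neq k'.$ Thus $\int_\Sigma R^2\le C/\Lambda,$ while $\int_\Sigma R\le\int_\Sigma W\le C.$ As $1<b\le2,$ we obtain
\begin{equation}
\label{WQ}
\int_\Sigma W^b\le C\sum_Q\int_\Sigma W_Q^b+C\Lambda^{-\beta}.
\end{equation}
Fix $Q=k_0+\{0,\ldots,\Lambda-1\}^N$ and let $e_Q=\sum_{k\in Q}e_k.$ Let $h\ge0$ belong to $L^{b'}(\Sigma),$ and let $h_1(t)=h(t)*\omega,$ extended by $0$ for $t\notin(0,1).$ By \eqref{ek},
\[
\int_\Sigma hW_Q\le\int_\Sigma e_Qh^*,\quad\text{where }\ h^*(s,x)=\max_{k\in Q}\int_0^1h_1(t,x+2(t-s)k)\d t.
\]
By \eqref{slow}, each of these line integrals is bounded by $C$ times the average of $h_1$ over $\{(t,y)\in\Sigma;\,|y-x-2(t-s)k|\le1\}.$ The map $(t,y)\mapsto(t,(y-2tk_0)/\Lambda)$ sends this set into a cylinder of comparable volume, of radius $1/\Lambda$ and length $2\sqrt{1+4N},$ centered at the image of $(s,x).$ By interpolation with $L^\infty,$ \eqref{Nik} also holds in $L^{b'}.$ After a fixed dilation, it gives $\|h^*\|_{L^{b'}(\Sigma)}\le C_\eps\Lambda^{\eps/b'}\|h\|_{L^{b'}(\Sigma)}.$ By duality,
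\[
\sum_Q\int_\Sigma W_Q^b\le C_\eps\Lambda^{\beta\eps}\sum_Q\int_\Sigma e_Q^b\le C_\eps\Lambda^{\beta\eps}E^\beta.
\]
We conclude with \eqref{WQ}, taking $\Lambda^{-\beta}$ comparable to $\kappa.$
\end{proof*}

\section{A gain of integrability}
\label{secgain}

We now consider functions which solve $u_t=\vi\Delta u+F$ with $F$ bounded, up to a remainder which will account for the potential.

\begin{defi}
\label{defadm}
Let $M\ge0.$ A pair $(u,F)$ is \textit{$M$-admissible} if $u\in C([0,1];L^2(\R^N))\cap L^1(\Sigma),$ $\sup_t\|u(t)\|_2\le1,$ $F\in L^\infty(\Sigma),$ and if the tempered distributions
\[
z(t)=S(-t)u(t)-u(0)-\int_0^tS(-s)F(s)\d s
\]
belong to $L^2(\R^N)$ and satisfy $\|z(t)-z(s)\|_2\le M|t-s|^{1/2}$ on $[0,1].$ We then set
\[
\eta(u,F)=\|F\|_{L^\infty(\Sigma)}^2\|u\|_{L^1(\Sigma)}.
\]
\end{defi}

Fix $\psi\in\Dr((-1,1)^N)$ with $\psi\ge0$ and $\sum_{k\in\Z^N}\psi(\,.-k)=1,$ and let $\Pi_k$ be the Fourier multiplier with symbol $\psi(\xi-k).$ By Plancherel's Theorem and Bernstein's inequality,
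\begin{equation}
\label{bern}
\sum_k\|\Pi_kg\|_2^2\le\|g\|_2^2\quad\text{and}\quad\sum_k\|\Pi_kg\|_{2a}^{2a}\le C\|g\|_2^{2a}.
\end{equation}

\begin{lem}[\textbf{The cubic estimate}]
\label{lemcubic}
Let $(u,F)$ be $M$-admissible and $\eta=\eta(u,F).$ Let $\phi=S(-\frac12)u(\frac12)-u(0)$ and $\phi_k=\Pi_k\phi.$ Then \eqref{phik} holds, and $|\phi_k|\le A_k+9B_k,$ where
\begin{equation}
\label{AB}
0\le A_k\le|\phi_k|,\qquad\sum_k\|A_k\|_3^3\le C\eta,\qquad\sum_k\|B_k\|_{2a}^{2a}\le CM^{2a}.
\end{equation}
Moreover, the density $W$ of $(\phi_k)$ satisfies the following estimates, with $C=C(N).$
\begin{enumerate}
\item[$(a)$]
$\int_\Sigma W^b\le C\eta^\beta+CM^{2b}.$
\item[$(b)$]
If at most $n$ of the $\phi_k$ are nonzero then $\int_\Sigma W^b\le C(n\eta^2)^\beta+CM^{2b}.$
\item[$(c)$]
If \eqref{Nik} holds then $\int_\Sigma W^b\le C_\eps\kappa^{-\eps}\|F\|_{L^\infty(\Sigma)}^{2\beta}+C\kappa+CM^{2b},$ for any $\eps>0$ and $\kappa\in(0,1].$
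\end{enumerate}
\end{lem}

\begin{proof*}
Property \eqref{phik} comes from \eqref{bern} and $\|\phi\|_2\le2.$ Let $c_k(t,y),$ $d_k(t,y)$ and $z_k(t,y)$ be the values at $y$ of $\Pi_kS(-t)u(t),$ $\Pi_kS(-t)F(t)$ and $\Pi_kz(t),$ respectively. Each of them is a pairing with a Schwartz function. The functions $c_k$ and $z_k$ are continuous, $z_k(0,y)=0,$ and for all $(t,y),$
\begin{equation}
\label{ode}
c_k(t,y)=c_k(0,y)+\int_0^td_k(s,y)\d s+z_k(t,y).
\end{equation}
Note that $\phi_k(y)=c_k(\frac12,y)-c_k(0,y).$ We set $B_k(y)=\sup_{0\le t\le1}|z_k(t,y)|.$

\noindent\textbf{Step 1: the remainder.}
The binary expansion of $t$ gives
\[
B_k(y)\le\sum_{j\ge0}\ \max_{0\le l<2^j}\big|z_k((l+1)2^{-j},y)-z_k(l2^{-j},y)\big|.
\]
We bound the maximum by the $\ell^{2a}$-norm in $l$ and we use \eqref{bern}. Since $a>1,$
\[
\Big(\sum_k\|B_k\|_{2a}^{2a}\Big)^{\frac1{2a}}\le C\sum_{j\ge0}2^{\frac j{2a}}M2^{-\frac j2}\le CM.
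\]

\noindent\textbf{Step 2: the cubic quantity.}
Let $G_t$ be the convolution kernel of the multiplier $e^{\vi t|\xi|^2}\psi(\xi).$ Then $|G_t|\le C\omega$ for $t\in[0,1],$ and
\[
\big|(\Pi_kS(-t)g)(x-2tk)\big|=\left|\int_{\R^N}G_t(x-y)g(y)e^{-\vi k\cdot y}\d y\right|.
\]
With $g=u(t),$ this gives $\sup_k|c_k(t,x-2tk)|\le C(|u(t)|*\omega)(x).$ With $g=F(t),$ the integrals are, up to a constant, the Fourier coefficients of the $2\pi\Z^N$-periodization of $G_t(x-.\,)F(t).$ This periodization is bounded by $C\|F\|_{L^\infty(\Sigma)}.$ By Parseval's identity,
\begin{equation}
\label{pars}
\sum_k|d_k(t,x-2tk)|^2\le C\|F\|_{L^\infty(\Sigma)}^2,
\end{equation}
for almost every $t$ and all $x.$ We multiply these two bounds, integrate over $\Sigma,$ and set $y=x-2tk$ in the $k$-th term. We obtain
\begin{equation}
\label{cubic}
\sum_k\int_{\R^N}I_k(y)\d y\le C\eta,\quad\text{where }\ I_k(y)=\int_0^1|c_k(t,y)||d_k(t,y)|^2\d t.
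\end{equation}

\noindent\textbf{Step 3: the increments.}
Fix $k$ and $y.$ By \eqref{ode}, the curve $\Gamma=c_k(\,.\,,y)-z_k(\,.\,,y)$ is Lipschitz continuous, with derivative $d_k(\,.\,,y).$ Let $R=|\Gamma(\frac12)-\Gamma(0)|,$ so that $|\phi_k(y)|\le R+B_k(y).$ Suppose that $R>8B_k(y).$ One of the points $\Gamma(0)$ and $\Gamma(\frac12)$ has modulus at least $\frac R2.$ We follow the curve from this point toward the other one, until it first lies at distance $\frac R4$ from where it started. On the corresponding time interval $J\subset[0,\frac12],$ we have $|\Gamma|\ge\frac R4,$ hence $|c_k|\ge\frac R8.$ We also have $\int_J|d_k|\ge\frac R4,$ hence $\int_J|d_k|^2\ge\frac{R^2}{16}.$ Therefore $R^3\le128I_k(y).$ In all cases,
\[
|\phi_k|\le(128I_k)^{\frac13}+9B_k.
\]
By \eqref{cubic} and Step~1, \eqref{AB} holds with $A_k=\min\{|\phi_k|,(128I_k)^{1/3}\}.$

\noindent\textbf{Step 4: the densities.}
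We have $W\le CW[A]+CW[B],$ and $\int_\Sigma W[B]^b\le CM^{2b}$ by \eqref{kin}. So $(a)$ and $(b)$ follow from Lemma~\ref{lemkin}. For $(c),$ we note that by \eqref{ode}, the inequality $|\phi_k|\le A_k+B_k$ holds with the other choice $A_k=\min\{|\phi_k|,(\int_0^1|d_k|^2\d s)^{1/2}\}.$ By \eqref{pars}, Lemma~\ref{lemnik} applies to this family, with $e_k(s,x)=|d_k(s,x-2sk)|^2.$
\end{proof*}

\begin{prop}[\textbf{Gain of integrability}]
\label{propgain}
Let $(u,F)$ be $M$-admissible, $\eta=\eta(u,F)$ and $0<\eps\le1.$ Then, with $C=C(N,M,\eps),$
\[
\|u\|_{L^p(\Sigma)}\le C+C\sum_{\tau\in\{1,\frac12,\frac14,\ldots\}}\big(\tau^{-\eps}H(\tau)\big)^{\frac\alpha p},
\]
where for each $\tau,$ one may choose any of the following values.
\begin{enumerate}
\item[$(a)$]
$H(\tau)=\eta\,\tau^{2-\frac N4}.$
\item[$(b)$]
$H(\tau)=(1+\lambda^2\tau)^{\frac N2}\eta^2\tau^4,$ if every $u(t)$ has its spectrum in $\{|\xi|\le\lambda\}.$
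\item[$(c)$]
$H(\tau)=\|F\|_{L^\infty(\Sigma)}^2\tau^2,$ if \eqref{Nik} holds.
\end{enumerate}
\end{prop}

\begin{proof*}
Let $w(t)=S(-t)u(t),$ and for $j\ge0,$ let $u^{(j)}(t)=S(t)w(2^{-j}\lfloor2^jt\rfloor).$ Since $w$ is uniformly continuous, $u^{(j)}\to u$ in $L^2(\Sigma).$ The free wave $u^{(0)}$ is bounded in $L^2(\Sigma),$ and in $L^q(\Sigma)$ by Strichartz' inequality, hence in $L^p(\Sigma).$ So it is enough to prove that, with $\tau=2^{-j},$
\begin{equation}
\label{incr}
\int_\Sigma|u^{(j+1)}-u^{(j)}|^p\le C\big(\tau^{-\eps}H(\tau)\big)^\alpha+C\tau^\alpha.
\end{equation}
Let $I=[t_I,t_I+\tau)$ be one of the $1/\tau$ dyadic subintervals of $[0,1)$ of length $\tau.$ Set
\[
u_I(t)=D_\tau u(t_I+\tau t)\quad\text{and}\quad F_I(t)=\tau D_\tau F(t_I+\tau t).
\]
The remainder of this pair is $D_\tau S(t_I)(z(t_I+\tau t)-z(t_I)),$ so that $(u_I,F_I)$ is $M\sqrt\tau$-admissible. We have
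\[
\|F_I\|_{L^\infty(\Sigma)}\le\tau^{1+\frac N4}\|F\|_{L^\infty(\Sigma)}\quad\text{and}\quad\|u_I\|_{L^1(\Sigma)}=\tau^{-1-\frac N4}\int_I\|u\|_1.
\]
Consequently, the numbers $\eta_I=\eta(u_I,F_I)$ satisfy
\begin{equation}
\label{etaI}
\sum_I\tau\eta_I\le\tau^{2+\frac N4}\eta.
\end{equation}
Let $\phi_I=S(-\frac12)u_I(\frac12)-u_I(0).$ The function $D_\tau(u^{(j+1)}-u^{(j)})(t_I+\tau t)$ vanishes for $0\le t<\frac12,$ and equals $S(t)\phi_I$ for $\frac12\le t<1.$ Therefore,
\[
\int_I\int_{\R^N}|u^{(j+1)}-u^{(j)}|^p\le\tau^{1-\frac{N\alpha}2}\int_\Sigma|S(t)\phi_I|^p.
\]
We apply Proposition~\ref{propstr} and Lemma~\ref{lemcubic} with $\kappa=\tau^b,$ and with a small multiple of $\eps$ in place of $\eps.$ Since $b/\beta=2N+1,$ we get
\[
\int_\Sigma|S(t)\phi_I|^p\le C\tau^{-\eps\alpha}\big(\Theta_I^\alpha+\tau^{(2N+1)\alpha}\big),
\]
where $\Theta_I$ is equal to $\eta_I,$ to $(1+\lambda^2\tau)^{N/2}\eta_I^2,$ or to $\tau^{2+N/2}\|F\|_{L^\infty(\Sigma)}^2,$ in the cases $(a),$ $(b)$ and $(c),$ respectively. In case $(b),$ we used that the spectrum of $\phi_I$ lies in $\{|\xi|\le\lambda\sqrt\tau\},$ so that $n\le C(1+\lambda^2\tau)^{N/2}.$ Finally, $\sum_I\tau=1$ and $2\alpha<1.$ By Jensen's inequality and \eqref{etaI}, we have in the three cases
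\[
\tau^{-\frac{N\alpha}2}\sum_I\tau\,\Theta_I^\alpha\le H(\tau)^\alpha.
\]
Since $2N+1-\frac N2-\eps\ge1,$ summing over $I$ gives \eqref{incr}.
\end{proof*}

An upper bound in $L^p$ gives a lower bound in $L^1,$ through H\"older's inequality
\begin{equation}
\label{hold}
\|u\|_{L^2(\Sigma)}^{2(p-1)}\le\|u\|_{L^1(\Sigma)}^{2\alpha}\|u\|_{L^p(\Sigma)}^p.
\end{equation}

\begin{cor}
\label{corobs}
Assume that $N\le7,$ or that \eqref{Nik} holds. There is $c_0=c_0(N,M)\in(0,\frac12]$ such that $\|u\|_{L^1(\Sigma)}\ge c_0,$ for any $M$-admissible pair with $\|F\|_{L^\infty(\Sigma)}\le2$ and $\inf_t\|u(t)\|_2\ge\frac12.$
\end{cor}

\begin{proof*}
We may assume that $\|u\|_{L^1(\Sigma)}\le1,$ so that $\eta\le4.$ In Proposition~\ref{propgain}, we take $\eps=\frac18,$ with the choice $(a)$ if $N\le7,$ and $(c)$ otherwise. Then $H(\tau)\le4\tau^{1/4},$ and so $\|u\|_{L^p(\Sigma)}\le C(N,M).$ We conclude with \eqref{hold}.
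\end{proof*}

\section{Proofs of the extinction and decay theorems}
\label{proofext}

If \eqref{f} holds then \eqref{mass0} gives
\begin{equation}
\label{mass}
\|u(t)\|_2^2+2\delta\int_s^t\|u\|_1\le\|u(s)\|_2^2,\quad\text{for }t\ge s\ge T_0.
\end{equation}
In particular, $\|u\|_2$ is nonincreasing on $[T_0,\infty).$

\begin{lem}
\label{lemadm}
Suppose that Assumption~$\ref{ass}$ and \eqref{f} hold, with $\Omega=\R^N.$ Let $t_0\ge T_0$ be such that $m=\|u(t_0)\|_2>0,$ and let $0<T\le1$ $($any $T>0$ if $V=0).$ Let $F=-\mu U-\vi f,$ and
\[
\wt u(t)=m^{-1}D_Tu(t_0+Tt),\qquad\wt F(t)=m^{-1}TD_TF(t_0+Tt).
\]
Then $(\wt u,\wt F)$ is $M$-admissible for some $M=M(N,V),$ and
\begin{equation}
\label{scal}
\|\wt F\|_{L^\infty(\Sigma)}\le\frac{2\mu T^{1+\frac N4}}m,\qquad\|\wt u\|_{L^1(\Sigma)}=\frac1{mT^{1+\frac N4}}\int_{t_0}^{t_0+T}\|u\|_1.
\end{equation}
\end{lem}

\begin{proof*}
Only the estimate of the remainder needs a proof. By \eqref{eqU}, $u_t=\vi\Delta u+F+\vi Vu,$ and $F+\vi Vu$ is bounded in $L^1(\R^N)+L^\infty(\R^N)$ for $t>T_0.$ After a cut-off in space, we may thus test the equation with $\theta(t)S(t)\varphi,$ where $\theta\in\Dr(T_0,\infty)$ and $\varphi\in\Sr(\R^N).$ This gives Duhamel's formula in $\Sr'(\R^N),$ and shows that the remainder of $(\wt u,\wt F)$ is
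\[
z(t)=\vi m^{-1}D_T\int_0^{Tt}S(-s)\big(Vu(t_0+s)\big)\d s.
\]
It vanishes if $V=0.$ In general, write $V=V_1+V_2$ with $V_1\in L^\infty$ and $V_2\in L^{p_V}.$ Let $\frac1r=\frac12+\frac1{p_V}$ and $\sigma=\frac{2p_V}N.$ Then $\frac2\sigma+\frac N{r'}=\frac N2$ and $\sigma\ge2,$ with $\sigma>2$ if $N\le2.$ For such exponents, the dual Strichartz estimate $\|\int S(-s)g(s)\d s\|_2\le C\|g\|_{L^{\sigma'}(\R;L^r)}$ holds (Keel and Tao~\cite{KeT}). So for any interval $J\subset[0,1],$
\[
\left\|\int_JS(-s)\big(Vu(t_0+s)\big)\d s\right\|_2\le\big(|J|\,\|V_1\|_\infty+C|J|^{\frac1{\sigma'}}\|V_2\|_{p_V}\big)m\le Mm|J|^{\frac12}.
\]
Since $T\le1,$ the lemma follows.
\end{proof*}

\begin{vproof}{of Theorems~\ref{thmweak} and \ref{thmcond}.}
Let $M$ be given by Lemma~\ref{lemadm}, and $c_0$ by Corollary~\ref{corobs}.

\noindent\textbf{Part 1.}
Let $t_0\ge T_0$ with $m=\|u(t_0)\|_2>0.$ We define $T$ by $T^{1+N/4}=\min\{1,m/\mu\},$ or by $T^{1+N/4}=m/\mu$ if $V=0.$ We claim that
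\begin{equation}
\label{drop}
\|u(t_0+T)\|_2\le m-c_0\delta T^{1+\frac N4}.
\end{equation}
This is clear if $\|u(t_0+T)\|_2\le\frac m2,$ since $c_0\le\frac12$ and $\delta\le\mu.$ Otherwise, Corollary~\ref{corobs} applies to $(\wt u,\wt F),$ and \eqref{scal} gives $\int_{t_0}^{t_0+T}\|u\|_1\ge c_0mT^{1+N/4}.$ By \eqref{mass}, $\|u(t_0+T)\|_2^2\le m^2-2c_0\delta mT^{1+N/4},$ which implies \eqref{drop}.

We iterate \eqref{drop} starting from $T_0,$ and we stop if the solution vanishes. Let $m_0\ge m_1\ge\cdots$ be the successive norms and let $\theta=\frac4{N+4}.$ If $V\neq0,$ a step with $m_n>\mu$ has length $1$ and decreases the norm by at least $c_0\delta.$ There are at most $m_0/(c_0\delta)$ such steps. Any other step has length $(m_n/\mu)^\theta$ and gives $m_{n+1}\le(1-c_0\delta/\mu)m_n.$ The total length of these other steps is at most
\[
\Big(\frac{m_0}\mu\Big)^\theta\sum_{n\ge0}\Big(1-\frac{c_0\delta}\mu\Big)^{n\theta}\le\frac\mu{\theta c_0\delta}\Big(\frac{m_0}\mu\Big)^\theta.
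\]
So the successive times converge to some $T_\star$ which satisfies \eqref{T*}, and $m_n\to0.$ By continuity and \eqref{mass}, $u=0$ on $[T_\star,\infty).$

\noindent\textbf{Part 2.}
By Part~1, there is $\eps_1=\eps_1(N,V)>0$ with the following property. If $0<\ell\le1$ (any $\ell>0$ if $V=0),$ a solution without source whose initial norm is at most $\eps_1\mu\ell^{1+N/4}$ vanishes at time $\ell/2.$ Let $\eps_\star=2^{-N/4}\eps_1,$ $\ell_j=2^{-j}T_0$ and $t_j=T_0-\ell_j.$ We show by induction that $\|u(t_j)\|_2\le\eps_1\mu\ell_j^{1+N/4}.$ This holds for $j=0,$ by \eqref{small}. If it holds for $j,$ the solution without source which equals $u(t_j)$ at time $t_j$ vanishes at time $t_{j+1}.$ By \eqref{contr} and \eqref{small},
\[
\|u(t_{j+1})\|_2\le\int_{t_j}^{t_{j+1}}\|f\|_2\le\eps_\star\mu\,\ell_j^{\frac N4}\ell_{j+1}=\eps_1\mu\,\ell_{j+1}^{1+\frac N4}.
\]
Letting $j\to\infty,$ we get $u(T_0)=0.$ Since $f=0$ after $T_0,$ we conclude with \eqref{mass}.
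\end{vproof}

\begin{vproof}{of Theorem~\ref{thmstrong}.}
Here the constants may depend on all the data. By Theorem~\ref{thmBD}, \eqref{reg} and Sobolev's embedding, $u_t,$ $f$ and $Vu$ belong to $L^\infty(0,\infty;L^2(\Omega)).$ We take the $X^\star$--$X$ product of \eqref{eqU} with $u.$ Since $\Re(\vi U\ovl u)=0,$ we find
\begin{equation}
\label{grad}
\|\nabla u(t)\|_2^2=\Re\int_\Omega(\vi u_t+Vu-f)\ovl u\,\d x\le C_0\|u(t)\|_2,
\end{equation}
for almost every $t>0.$ By weak continuity in $H^1_0(\Omega),$ the inequality between the extreme terms holds for all $t\ge0.$

\noindent\textbf{Part 1.}
Nash's inequality $\|u\|_2^{1+N/2}\le C\|u\|_1\|\nabla u\|_2^{N/2}$ and \eqref{grad} give $\|u\|_1\ge c\|u\|_2^{1+N/4}.$ By \eqref{mass}, the Lipschitz function $y=\|u\|_2$ satisfies $y'\le-cy^{N/4},$ almost everywhere in $\{t>T_0;\,y(t)>0\}.$ The three estimates follow by integration.

\noindent\textbf{Part 2.}
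Let $t_0\ge T_0$ be such that $m=\|u(t_0)\|_2\in(0,1],$ and let $0<T\le1.$ We claim that there is $C_1,$ independent of $t_0$ and $T,$ such that
\begin{equation}
\label{half}
\|u(t_0+T)\|_2\ge\frac m2\quad\Longrightarrow\quad T\le C_1m^{\frac1{720}}.
\end{equation}
Assume the left-hand side, and let $(\wt u,\wt F)$ be as in Lemma~\ref{lemadm}. On $[0,1],$ we have $\|\wt u(t)\|_2\ge\frac12,$ and $\|\nabla\wt u(t)\|_2^2\le C_0/m$ by \eqref{grad}. Fix $\chi\in\Dr(\{|\xi|<1\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|\xi|\le\frac12\}.$ Let $P$ be the multiplier with symbol $\chi(\xi/\lambda),$ where $\lambda=8(C_0/m)^{1/2}.$ Then $\|\wt u-P\wt u\|_2\le2\lambda^{-1}\|\nabla\wt u\|_2\le\frac14,$ so that $\|P\wt u(t)\|_2\ge\frac14.$

The operator $P$ commutes with $S(t),$ is a contraction on $L^2,$ and is bounded on $L^1$ and $L^\infty$ uniformly in $\lambda.$ Hence $(P\wt u,P\wt F)$ is $M$-admissible. By \eqref{mass}, $\int_{t_0}^{t_0+T}\|u\|_1\le m^2/(2\delta).$ It then follows from \eqref{scal} that
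\begin{equation}
\label{L1}
\|P\wt u\|_{L^1(\Sigma)}\le CmT^{-1-\frac N4}\quad\text{and}\quad\eta(P\wt u,P\wt F)\le\frac Cm.
\end{equation}
We apply Proposition~\ref{propgain} to this pair. Let $\tau_0=m^{13/20},$ and recall that $N\le14.$ For $\tau\ge\tau_0,$ the choice $(a)$ gives
\[
H(\tau)\le Cm^{-1}\tau^{-\frac32}=Cm^{-2+\frac1{40}}\Big(\frac{\tau_0}\tau\Big)^{\frac32}.
\]
For $\tau<\tau_0,$ we have $1+\lambda^2\tau\le Cm^{-7/20},$ and the choice $(b)$ gives
\[
H(\tau)\le Cm^{-\frac{49}{20}}m^{-2}\tau^4=Cm^{-2+\frac3{20}}\Big(\frac\tau{\tau_0}\Big)^4.
\]
We take $\eps=\frac1{52},$ so that $\tau_0^{-\eps}=m^{-1/80}.$ Then for every $\tau,$
\[
\tau^{-\eps}H(\tau)\le Cm^{-2+\frac1{80}}\min\Big\{\frac\tau{\tau_0},\frac{\tau_0}\tau\Big\},
\]
and therefore $\|P\wt u\|_{L^p(\Sigma)}^p\le Cm^{\alpha(-2+1/80)}.$ Inserting this bound and \eqref{L1} in \eqref{hold}, we obtain
\[
c\le m^2T^{-2-\frac N2}m^{-2+\frac1{80}}\le m^{\frac1{80}}T^{-9},
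\]
which proves \eqref{half}.

By Part~1, $\|u(t)\|_2\to0$ as $t\to\infty.$ Unless $u$ has already vanished, we may thus choose $t_0\ge T_0$ such that $0<m\le1$ and $2C_1m^{1/720}\le1.$ By \eqref{half}, the norm is at least halved after a time $2C_1m^{1/720}.$ Repeating this argument, we see that $u$ vanishes from the time $t_0+2C_1\sum_{n\ge0}(2^{-n}m)^{1/720}<\infty$ on.
\end{vproof}

\end{document}
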